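\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lw}{\ell_{\mathrm w}}

\title[Rate of Escape and Entropy on Graph Products]{Sharp Lower Bounds for Rate
of Escape and Entropy on Graph Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study random walks on a graph product of finitely many groups which arise by
mixing given random walks on the factors. We prove that the equations which
determine rate of escape and entropy on free products give lower bounds on every
graph product, and that these bounds are attained only by direct products of free
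products. For simple random walk on a right-angled Artin group in which the $i$-th
of $r$ generators fails to commute with $d_i$ others, the rate of escape is at least
$\frac1r\sum_i d_i/(d_i+1)$, with equality exactly for direct products of free
groups. We also obtain the sharp bound for the entropy, a stability estimate, and
the second order term of the rate of escape on regular graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $(Z_n)_{n\geq 0}$ be a random walk with finitely supported increments on a group
$\Gamma$. Two numbers measure how quickly it spreads out: the \emph{rate of escape}
$\lim |Z_n|/n$ with respect to a word length, and the \emph{asymptotic entropy}
$h=\lim H(Z_n)/n$. Both exist by subadditivity; see Derriennic \cite{derriennic} and
Kaimanovich and Vershik \cite{kv}. Their values are rarely known. In this paper we
ask how small they can be on a graph product, that is, on a free product in which
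some pairs of factors have been forced to commute.

When no factors commute, there are exact answers. Mairesse and Math\'eus \cite{mm}
computed rates of escape on free products of finite groups, and Gilch
\cite{gilch-drift,gilch-entropy} gave formulas for rate of escape and entropy on
general free products. They rest on the cut points of the Cayley graph, which a graph
product need not have. Vershik, Nechaev and Bikbov \cite{vnb} studied the locally free
groups, whose generators are arranged in a line and commute unless they are
neighbours. Their elements are heaps of signed pieces, and the rate of escape equals
one minus the density of removable pieces. They conjectured that this density tends
to $1/3$, which is its value for the corresponding semigroup. Hough \cite{hough}
disproved this: for generators arranged in a cycle of length at least four, the
density is at most $0.32893$. Chawla \cite{chawla} took up the problem of effective
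lower bounds for the rate of escape on general graph products. He obtained such
bounds, together with exponential deviation estimates, for a family of walks which
includes simple random walk on right-angled Artin groups with sparse commutation
graph. To our knowledge, no sharp bound for arbitrary graphs was known.

Our aim is to prove such bounds and to identify the extremal groups. Consider simple
random walk on a right-angled Artin group with $r$ generators, and let $d_i\geq 1$ be
the number of generators which do not commute with the $i$-th one. We show that the
rate of escape $\lw$ of the word length and the entropy satisfy
\begin{equation}\label{intro}
\frac1r\sum_{i=1}^r\frac{d_i}{d_i+1}\leq\lw\leq\frac1r\sum_{i=1}^r\sqrt{\frac{d_i}{d_i+2}},
\qquad h\geq\frac1r\sum_{i=1}^r\frac{d_i}{d_i+1}\log(2d_i+1).
\end{equation}
Each of the two lower bounds is attained if and only if the group is a direct product
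of free groups. Thus the inequality found by Hough on cycles is an instance of an
extremal principle valid for all graphs. The principle is not tied to cyclic factors.
If all factors are copies of one group $H$ and each fails to commute with at least $d$
others, then block length and entropy grow at least as fast as on the free product of
$d+1$ copies of $H$.

In Section \ref{sec-gp} we show that the initial letter of a given type performs a
random walk on its factor, killed at a geometric time. In Section \ref{sec-formulas}
we express the rate of escape through the killing parameters and bound the entropy by
them. Section \ref{sec-comp} compares these parameters with those of free products and
contains the general result, Theorem \ref{th-comp}. In Section \ref{sec-deg} we deduce
the bounds in terms of degrees, among them (\ref{intro}), and refine them. Sample
computations follow in Section \ref{sec-ex}, and Section \ref{sec-rem} contains some
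remarks on the scope of the results.

\section{Graph Products}\label{sec-gp}

\subsection{Graph Products and Random Walks}
Let $\D$ be a simple graph on $\I=\{1,\dots,r\}$. We write $i\sim j$ for adjacency,
$N(i)$ for the set of neighbours of $i$, $N[i]=N(i)\cup\{i\}$ and $d_i=|N(i)|$. We
call $\D$ a \textsf{cluster graph} if it is a disjoint union of complete graphs.
Equivalently, $N(i)\subseteq N[j]$ whenever $i\sim j$.

Let $\Gamma_1,\dots,\Gamma_r$ be non-trivial finitely generated groups and
$\Gamma_i^\times=\Gamma_i\setminus\{e\}$. The \textsf{graph product} $\Gamma$ is the
quotient of $\Gamma_1*\dots*\Gamma_r$ by the relations $[\Gamma_i,\Gamma_j]=\{e\}$ for
all distinct, non-adjacent $i,j$. Note that edges of $\D$ stand for
\emph{non-commuting} pairs. Complete graphs give free products, and cluster graphs give
direct products of free products. For $J\subseteq\I$ let $\Gamma_J$ be the subgroup
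generated by the $\Gamma_j$, $j\in J$. It is the graph product over the induced
subgraph, and killing the other factors defines a retraction $\Gamma\to\Gamma_J$.

Throughout we exclude the amenable direct factors of the following two kinds:
\begin{quote}
no component of $\D$ is a single vertex, or a single edge whose two groups both have
order $2$.
\end{quote}

An element of $\Gamma_i^\times$ is a \textsf{letter} of \textsf{type} $i$. A word
$x_1\dots x_m$ is \textsf{reduced} if any two letters of the same type $i$ are
separated by a letter whose type lies in $N(i)$. By the normal form theorem of Green
\cite{green}, every $x\in\Gamma$ is represented by a reduced word, which is unique up
to exchanges of consecutive letters of distinct, non-adjacent types. Hence functions
$|\cdot|_i:\Gamma_i\to\mathbb{R}$ with $|e|_i=0$ define an \textsf{additive length}
$|x|$, the sum of the lengths of the letters of $x$. If every letter has length $1$,
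we obtain the \textsf{block length}.

A letter of type $i$ in a reduced word is \textsf{initial} if no earlier letter has
its type in $N[i]$, and \textsf{terminal} if no later letter does. Such a letter can be
moved to the front, respectively to the end. Let $\pi_i(x)\in\Gamma_i$ be the initial
letter of type $i$ of $x$, and $\pi_i(x)=e$ if there is none. We put
$$
L_i:=\Gamma_{\I\setminus N[i]}\quad\textrm{and}\quad
K_i:=\Gamma_{\I\setminus N(i)}=\Gamma_i\times L_i .
$$

\begin{Lemma}\label{lem-words}
Let $x\in\Gamma$, $a\in\Gamma_i$ and $s\in\Gamma_j^\times$. Then:
\begin{itemize}
\item[(i)] $\pi_i(ax)=a\pi_i(x)$, and $|ax|-|x|=|a\pi_i(x)|_i-|\pi_i(x)|_i$ for every
additive length.
\item[(ii)] $\pi_i(xs)=\pi_i(x)s$ if $j=i$ and $x\in K_i$. Otherwise
$\pi_i(xs)=\pi_i(x)$.
\item[(iii)] If $j\sim i$ and $x\in K_i$, then $\pi_j(x)=e$.
\end{itemize}
\end{Lemma}
\begin{proof}
Write $x=\pi_i(x)x'$. Then $x'$ has no initial letter of type $i$, so a reduced word
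for $x'$ stays reduced when any letter of type $i$ is put in front. This gives (i).

For (ii) write $x=x'b$, where $b\in\Gamma_j$ and $x'$ has no terminal letter of type
$j$. Appending $c\in\Gamma_j^\times$ to $x'$ gives a reduced word. It keeps the initial
letters of $x'$, and $c$ is a further initial letter exactly when $x'\in L_j$. Thus
$\pi_i(x'c)=\pi_i(x')$ for all $c\in\Gamma_j$, unless $j=i$ and $x'\in L_i$, in which
case $\pi_i(x'c)=c$. For $j=i$ the conditions $x'\in L_i$ and $x\in K_i$ are
equivalent. Now take $c=b$ and $c=bs$.

Finally, (iii) holds because elements of $K_i$ contain no letter of type $j$.
\end{proof}

Let $\mu_i$ be a finitely supported probability measure on $\Gamma_i^\times$ whose
support generates $\Gamma_i$ as a semigroup. Choose $\alpha_1,\dots,\alpha_r>0$ with
sum $1$ and put $\mu=\sum_i\alpha_i\mu_i$. Under $\PP_x$ the random walk is
$Z_n=xS_1\cdots S_n$, where the $S_n$ are independent with law $\mu$. We write $\ell$
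for its rate of escape with respect to the block length and $h$ for its entropy.

For the $\mu_i$-walk on $\Gamma_i$, let $F_i(a,b|z)$ be the generating function of the
first visit to $b$ when starting at $a$. For $0<z<1$ define
$$
f_i(z):=\sum_s\mu_i(s)F_i(s,e|z),\qquad
\nu_{i,z}:=(1-z)\sum_{n\geq0}z^n\mu_i^{(n)},
$$
where $\mu_i^{(n)}$ is the $n$-th convolution power. The function $f_i$ is increasing
and $f_i(z)\leq z$. Decomposing at returns to $e$, and at the first step, gives
\begin{equation}\label{nu}
\nu_{i,z}(e)=\frac{1-z}{1-zf_i(z)},\qquad
\nu_{i,z}=(1-z)\delta_e+z\,\mu_i*\nu_{i,z}.
\end{equation}
The second equation yields $\nu_{i,z}\geq z^k\mu_i^{(k)}*\nu_{i,z}$ for all $k$. So for
fixed $s$, the ratio $\nu_{i,z}(sx)/\nu_{i,z}(x)$ is bounded away from $0$ and
$\infty$.

\subsection{Limit of the Initial Letters}
We call the $n$-th step \textsf{$i$-effective} if $S_n\in\Gamma_i$ and
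$Z_{n-1}\in K_i$. By Lemma \ref{lem-words}, these are the steps which change
$\pi_i(Z_n)$. Let $C_i(n)$ be the number of $i$-effective steps up to time
$n\leq\infty$, and let $T_i:=\inf\{n\geq0: Z_n\in K_i\}$. Define
$$
\xi_i:=\PP_e[C_i(\infty)\geq1],\qquad \xi_i^{(n)}:=\PP_e[C_i(n)\geq1].
$$
Since $K_i$ is a subgroup, we may replace $e$ here by any point of $K_i$. An
$i$-effective step ends in $K_i$, so the strong Markov property gives, for $k\geq1$,
\begin{equation}\label{geom}
\PP_x[C_i(\infty)\geq k]=\PP_x[T_i<\infty]\,\xi_i^k,\qquad
\PP_x[C_i(n)\geq k]\leq\bigl(\xi_i^{(n)}\bigr)^k .
\end{equation}
On a free product, $\xi_i$ is the parameter of the same name in \cite{gilch-drift}.

\begin{Lemma}\label{lem-less}
$0<\xi_i<1$ for all $i\in\I$.
\end{Lemma}
\begin{proof}
Clearly $\xi_i\geq\alpha_i$. We first find a retract $\Gamma_J=A*B$, with $A,B$
non-trivial and not both of order $2$, such that $K_i$ is mapped into $A$. Choose
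$j\sim i$. If $\Gamma_i$ and $\Gamma_j$ do not both have order $2$, take $A=\Gamma_i$
and $B=\Gamma_j$. Otherwise some third vertex $k$ is adjacent to $i$ or $j$. If
$k\sim i$, take $A=\Gamma_i$ and $B=\Gamma_{\{j,k\}}$. If not, take
$A=\Gamma_i\times\Gamma_k$ and $B=\Gamma_j$.

Apart from steps at which it stays put, the image of $(Z_n)$ is a mixture of
irreducible walks on the two factors of $A*B$. Such a walk almost surely visits each
factor only finitely often; see \cite[Lemma 2.4 and Section 5]{gilch-drift}. If
$\xi_i=1$, however, $Z_n\in K_i$ infinitely often by (\ref{geom}).
\end{proof}

From now on we write $\nu_i:=\nu_{i,\xi_i}$.

\begin{Prop}\label{prop-killed}
Let $i\in\I$.
\begin{itemize}
\item[(i)] Under $\PP_e$, the sequence $\pi_i(Z_n)$ is almost surely eventually
constant, and its limit has law $\nu_i$.
\item[(ii)] If $\pi_i(x)=a\neq e$, then
\begin{align*}
\PP_x[\exists k:\pi_i(Z_k)=e]&=\PP_x[T_i<\infty]\,F_i(a,e|\xi_i),\\
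\PP_x[\exists k\leq n:\pi_i(Z_k)=e]&\leq F_i\bigl(a,e|\xi_i^{(n)}\bigr).
\end{align*}
\end{itemize}
\end{Prop}
\begin{proof}
Take a $\mu$-walk $Z'_n=xS_1'\cdots S_n'$ and an independent sequence $A_1,A_2,\dots$
of independent variables with law $\mu_i$. Construct $(Z_n)$ from $Z_0=x$ as follows.
If $S_n'\in\Gamma_i$ and $Z_{n-1}\in K_i$, multiply $Z_{n-1}$ by the first unused
$A_k$. Otherwise multiply it by $S_n'$. This is again a $\mu$-walk.

We claim that $\Gamma_iZ_n=\Gamma_iZ_n'$ for all $n$. If this holds at time $n-1$, then
$Z_{n-1}\in K_i$ if and only if $Z'_{n-1}\in K_i$. So the $n$-th step is $i$-effective
for both walks or for neither. In the first case both cosets stay the same, as
$\Gamma_i$ is normal in $K_i$. In the second case both are multiplied by $S_n'$.

Hence the process $(C_i(n))_n$ is a function of $(S_n')$ and is independent of $(A_k)$.
By Lemma \ref{lem-words}(ii),
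$$
\pi_i(Z_n)=\pi_i(x)A_1\cdots A_{C_i(n)} .
$$
For $x=e$ we have $\PP_e[C_i(\infty)=k]=(1-\xi_i)\xi_i^k$, which gives (i). For (ii),
condition on the first $k$ with $aA_1\cdots A_k=e$ and apply (\ref{geom}).
\end{proof}

\section{Formulas for Rate of Escape and Entropy}\label{sec-formulas}

We compute the rate of escape by multiplying $Z_n$ with an additional increment from
the left. This technique goes back to Furstenberg \cite{furstenberg} and Ledrappier
\cite{ledrappier}, and it was applied to free products in
\cite[Section 5]{gilch-drift}. For $0<z<1$ put
\begin{align*}
\lambda_i(z)&:=\frac{1-z}{z}\bigl(1-\nu_{i,z}(e)\bigr)
=\frac{(1-z)(1-f_i(z))}{1-zf_i(z)},\\
\eta_i(z)&:=\sum_s\mu_i(s)\,D(s\nu_{i,z}\,\|\,\nu_{i,z})
=\sum_{s,x}\mu_i(s)\nu_{i,z}(x)\log\frac{\nu_{i,z}(x)}{\nu_{i,z}(sx)} .
\end{align*}
Here $D(\cdot\|\cdot)$ is the relative entropy and $s\nu(x)=\nu(s^{-1}x)$.

\begin{Prop}\label{prop-drift}
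Let $|\cdot|$ be an additive length such that $x\mapsto|sx|_i-|x|_i$ is bounded on
$\Gamma_i$ for all $i$ and all $s$ in the support of $\mu_i$. Then
\begin{equation}\label{drift}
\lim_{n\to\infty}\frac{\E_e|Z_n|}{n}
=\sum_{i\in\I}\alpha_i\sum_{s,x\in\Gamma_i}\mu_i(s)\nu_i(x)\bigl(|sx|_i-|x|_i\bigr).
\end{equation}
In particular, $\ell=\sum_i\alpha_i\lambda_i(\xi_i)$.
\end{Prop}
\begin{proof}
$Z_{n+1}$ has the law of $SZ_n$ with an independent increment $S$. By Lemma
\ref{lem-words}(i),
$$
\E_e|Z_{n+1}|-\E_e|Z_n|=\sum_i\alpha_i\sum_s\mu_i(s)\,
\E_e\bigl[|s\pi_i(Z_n)|_i-|\pi_i(Z_n)|_i\bigr].
$$
By Proposition \ref{prop-killed}(i) and dominated convergence, this tends to the right
hand side of (\ref{drift}). For the block length the inner sum in (\ref{drift}) is
$\nu_i(e)-\mu_i*\nu_i(e)$, which equals $\lambda_i(\xi_i)$ by (\ref{nu}).
\end{proof}

On free products this is the formula of \cite[Section 5]{gilch-drift}. The equality
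case of the next proposition is essentially contained in \cite{gilch-entropy}; we
include the short argument.

\begin{Prop}\label{prop-entropy}
$h\geq\sum_i\alpha_i\eta_i(\xi_i)$, and equality holds if $\D$ is a cluster graph.
\end{Prop}
\begin{proof}
The mutual information of $S_1$ and $Z_{n+1}$ is
$$
H(Z_{n+1})-H(Z_n)=\sum_s\mu(s)\,D\bigl(s\mu^{(n)}\,\|\,\mu^{(n+1)}\bigr).
$$
For $s\in\Gamma_i$ we push both measures forward under $\pi_i$, which cannot increase
the relative entropy. By Lemma \ref{lem-words}(i) and Proposition
\ref{prop-killed}(i), the images converge to $s\nu_i$ and $\nu_i$. Lower
semicontinuity of the relative entropy gives the inequality.

Now let $\D$ be a cluster graph. For each component $J$, the projection $Z_n^J$ of
$Z_n$ to $\Gamma_J$ is a transient, possibly lazy, walk on a free product with the same
parameters $\xi_i$. Its probability $F_J(x)$ of ever visiting $x$ is the product of the
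numbers $F_i(e,a|\xi_i)=\nu_i(a)/\nu_i(e)$ over the letters $a$ of $x$, where $i$ is
the type of $a$; see \cite[Lemmas 2.1 and 2.2]{gilch-drift}. Therefore
$-\sum_J\log F_J(Z_n^J)=|Z_n|$ for the additive length given by
$|a|_i=\log(\nu_i(e)/\nu_i(a))$.

By a theorem of Blach\`ere, Ha\"{\i}ssinsky and Mathieu \cite{bhm}, the asymptotic
entropy of a transient walk with increments of finite entropy equals its rate of escape
with respect to the Green distance, here $-\log F_J$. As
$H(Z_n)\leq\sum_JH(Z_n^J)$, we get $h\leq\lim\E_e|Z_n|/n$. By (\ref{drift}) this limit
is $\sum_i\alpha_i\eta_i(\xi_i)$.
\end{proof}

\begin{Lemma}\label{lem-mono}
The functions $\lambda_i$ and $\eta_i$ are strictly decreasing on $(0,1)$.
\end{Lemma}
\begin{proof}
The first claim follows from
$$
\frac1{\lambda_i(z)}=\frac1{1-z}+\frac{f_i(z)}{1-f_i(z)} .
$$
For the second, let $z<z'$. We have
$$
\frac{1-z'}{1-z'u}=\frac{1-z}{1-zu}\cdot
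\frac{1-z'}{1-z}\Bigl(1+\frac{(z'-z)u}{1-z'u}\Bigr).
$$
The part after the dot is a power series in $u$ with positive coefficients and sum $1$.
Substituting $\mu_i$ for $u$ gives $\nu_{i,z'}=\nu_{i,z}*\kappa$, where $\kappa$ is a
probability measure of full support on $\Gamma_i$. The log-sum inequality yields
$$
D(s\nu_{i,z}*\kappa\,\|\,\nu_{i,z}*\kappa)\leq D(s\nu_{i,z}\,\|\,\nu_{i,z}).
$$
As $\kappa$ has full support, equality forces the ratio $s\nu_{i,z}/\nu_{i,z}$ to be
constant, that is, $s\nu_{i,z}=\nu_{i,z}$. If this held for all $s$ in the support of
$\mu_i$, then (\ref{nu}) would give $\nu_{i,z}=\delta_e$, which is false.
\end{proof}

\section{Comparison with Free Products}\label{sec-comp}

It remains to bound the $\xi_i$ from above. For $j\sim i$ let
$$
q_{ji}:=\sum_s\mu_j(s)\,\PP_s[T_i<\infty]
$$
be the probability of coming back to $K_i$ after leaving it by a step of type $j$.
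Steps of the other types do not leave $K_i$. Conditioning on the first step gives
\begin{equation}\label{first-step}
\xi_i=\alpha_i+\xi_i\Bigl(\sum_{j\notin N[i]}\alpha_j+\sum_{j\sim i}\alpha_jq_{ji}\Bigr),
\quad\textrm{that is,}\quad
\frac{1-\xi_i}{\xi_i}=\sum_{j\sim i}\frac{\alpha_j}{\alpha_i}(1-q_{ji}).
\end{equation}
On a free product, a return to $K_i$ happens as soon as the letter of type $j$ is
cancelled. On a graph product this cancellation is still necessary, but in the meantime
another letter may have taken its place.

\begin{Lemma}\label{lem-key}
Let $j\sim i$ and $\varepsilon_{ji}:=f_j(\xi_j)-q_{ji}$. Then $\varepsilon_{ji}\geq0$,
with equality if and only if $N(i)\subseteq N[j]$.
\end{Lemma}
\begin{proof}
Start the walk at a point $s$ chosen according to $\mu_j$, and let
$\sigma:=\inf\{n:\pi_j(Z_n)=e\}$. As $s\in K_j$, Proposition \ref{prop-killed}(ii)
gives $\PP[\sigma<\infty]=f_j(\xi_j)$. By Lemma \ref{lem-words}(iii) we have
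$T_i\geq\sigma$. Hence
\begin{equation}\label{eps}
\varepsilon_{ji}=\PP[\sigma<\infty,\ T_i=\infty]\geq0 .
\end{equation}
The step at time $\sigma$ is $j$-effective, so $Z_\sigma\in L_j$. If
$N(i)\subseteq N[j]$, then $L_j\subseteq K_i$ and $\varepsilon_{ji}=0$.

Suppose now that $k\in N(i)\setminus N[j]$. With positive probability the walk first
makes a step $b$ of type $k$, and then makes only steps of type $j$ until time
$\sigma<\infty$. Since $\Gamma_j$ and $\Gamma_k$ commute, $Z_\sigma=b$. To reach $K_i$
from there, $\pi_k$ must become trivial, and this has probability
$F_k(b,e|\xi_k)\leq\xi_k<1$. Thus $\varepsilon_{ji}>0$.
\end{proof}

For $z\in(0,1)^\I$ define
$$
\Psi_i(z):=\frac{\alpha_i}{\alpha_i+\sum_{j\sim i}\alpha_j\bigl(1-f_j(z_j)\bigr)} .
$$
This map involves only the graph, the weights and the walks on the single factors. By
(\ref{first-step}) and Lemma \ref{lem-key}, the vector $\xi=(\xi_i)$ satisfies
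\begin{equation}\label{subsol}
\xi\leq\Psi(\xi),\quad\textrm{with equality if and only if $\D$ is a cluster graph.}
\end{equation}
Inequalities between vectors are meant coordinatewise. We turn (\ref{subsol}) into an
upper bound by truncating in time.

\begin{Prop}\label{prop-super}
If $z\in(0,1)^\I$ and $\Psi(z)\leq z$, then $\xi\leq z$.
\end{Prop}
\begin{proof}
We show $\xi_i^{(n)}\leq z_i$ for all $i$ by induction, starting from $\xi_i^{(0)}=0$.
Let $j\sim i$. By Lemma \ref{lem-words}(iii) and Proposition \ref{prop-killed}(ii), the
probability of returning to $K_i$ within $n$ steps after a step of type $j$ is at most
$f_j(\xi_j^{(n)})\leq f_j(z_j)$. After the return, at most $n$ steps remain. Therefore
$$
\xi_i^{(n+1)}\leq\alpha_i+z_i\Bigl(\sum_{j\notin N[i]}\alpha_j
+\sum_{j\sim i}\alpha_jf_j(z_j)\Bigr)
=z_i+\alpha_i\Bigl(1-\frac{z_i}{\Psi_i(z)}\Bigr)\leq z_i .
$$
Now let $n\to\infty$.
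\end{proof}

We can now conclude.

\begin{Th}\label{th-comp}
Let $z\in(0,1)^\I$ satisfy $\Psi(z)\leq z$. Then
$$
\ell\geq\sum_{i\in\I}\alpha_i\lambda_i(z_i)\qquad\textrm{and}\qquad
h\geq\sum_{i\in\I}\alpha_i\eta_i(z_i).
$$
In either inequality, equality holds if and only if $\D$ is a cluster graph and
$z=\xi$.
\end{Th}
\begin{proof}
The inequalities follow from Propositions \ref{prop-drift}, \ref{prop-entropy},
\ref{prop-super} and Lemma \ref{lem-mono}. If one of them is an equality, then $z=\xi$
by strict monotonicity. Hence $\Psi(\xi)\leq\xi$, and $\D$ is a cluster graph by
(\ref{subsol}). The converse is contained in Propositions \ref{prop-drift} and
\ref{prop-entropy}.
\end{proof}

We say that the walk has \textsf{identical factors} if all pairs $(\Gamma_i,\mu_i)$ are
copies of one pair $(H,\mu_H)$ and $\alpha_i=1/r$ for all $i$. We then drop the index
from $f_i$, $\lambda_i$ and $\eta_i$.

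\begin{Cor}\label{cor-mindeg}
Assume identical factors and $d_i\geq d\geq1$ for all $i$, where $(d,|H|)\neq(1,2)$.
Then $\ell$ and $h$ are at least as large as for the corresponding walk on the free
product of $d+1$ copies of $H$. For each of them, equality holds if and only if $\D$ is
a disjoint union of complete graphs on $d+1$ vertices.
\end{Cor}
\begin{proof}
By symmetry, all parameters of this free product equal one number $\zeta\in(0,1)$. Its
rate of escape is $\lambda(\zeta)$ and its entropy is $\eta(\zeta)$. By (\ref{subsol}),
$1/\zeta=1+d(1-f(\zeta))$. So on $\D$ the constant vector $z=(\zeta,\dots,\zeta)$
satisfies $\Psi_i(z)\leq\zeta$, with equality only if $d_i=d$. Apply Theorem
\ref{th-comp}. In the equality case $\D$ is a cluster graph and $z=\xi=\Psi(\xi)$, so
all degrees equal $d$. Conversely, for such a graph $\xi=z$.
\end{proof}

\section{Bounds in Terms of the Degrees}\label{sec-deg}

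\subsection{Effective Degrees}
In this section we assume identical factors. We define the \textsf{effective degree}
$\delta_i$ by $1-\nu_i(e)=1/(\delta_i+1)$. Thus $1/(\delta_i+1)$ is the limiting
probability that $Z_n$ has an initial letter of type $i$. Put $y_i:=1-f(\xi_i)$, so
that $0<y_i\leq1$. By (\ref{nu}) and (\ref{first-step}),
\begin{equation}\label{delta}
\delta_i=\frac{1-\xi_i}{\xi_i\,y_i}=\sum_{j\sim i}\frac{y_j+\varepsilon_{ji}}{y_i}.
\end{equation}
On a cluster graph, symmetry gives $\delta_i=d_i$. In general we compare the two
sequences by a majorization argument.

\begin{Prop}\label{prop-major}
We have $\min_i\delta_i\geq\min_id_i$. If $\Phi$ is differentiable, increasing and
concave on $[1,\infty)$, then
$$
\sum_{i\in\I}\Phi(\delta_i)\geq\sum_{i\in\I}\Phi(d_i)
+\Phi'\bigl(\max_i\delta_i\bigr)\sum_{i\in\I}\sum_{j\sim i}\varepsilon_{ji}.
$$
\end{Prop}
\begin{proof}
Number the vertices so that $\xi_1\geq\dots\geq\xi_r$. Then $y_1\leq\dots\leq y_r$.
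Let $\tau\leq\infty$ be the time of the first visit to $e$ of the $\mu_H$-walk with
initial law $\mu_H$. Then
$$
\frac{z(1-f(z))}{1-z}=\sum_{k\geq0}\PP[\tau>k]\,z^{k+1}
$$
is increasing in $z$. So (\ref{delta}) shows $\delta_1\leq\dots\leq\delta_r$.

Fix $m\leq r$ and sum (\ref{delta}) over $i\leq m$. An edge $\{i,j\}$ with both ends in
$\{1,\dots,m\}$ contributes $y_j/y_i+y_i/y_j\geq2$. An edge with $i\leq m<j$
contributes $y_j/y_i\geq1$. As $y_i\leq1$, we obtain
$$
\Sigma_m:=\sum_{i\leq m}(\delta_i-d_i)\geq\sum_{i\leq m}\sum_{j\sim i}\varepsilon_{ji}\geq0 .
$$
The case $m=1$ gives the first claim; in particular all $\delta_i\geq1$. By concavity
and summation by parts,
\begin{align*}
\sum_i\bigl(\Phi(\delta_i)-\Phi(d_i)\bigr)&\geq\sum_i\Phi'(\delta_i)(\delta_i-d_i)\\
&=\sum_{m<r}\bigl(\Phi'(\delta_m)-\Phi'(\delta_{m+1})\bigr)\Sigma_m+\Phi'(\delta_r)\Sigma_r .
\end{align*}
Each term of the sum over $m<r$ is non-negative, which proves the second claim.
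\end{proof}

Taking $\Phi(x)=-1/(x+1)$ and using Lemma \ref{lem-key}, we get the following theorem.

\begin{Th}\label{th-roof}
For every $(H,\mu_H)$, the expected number of initial letters of $Z_n$ converges to
$$
\sum_{i\in\I}\frac1{\delta_i+1}\leq\sum_{i\in\I}\frac1{d_i+1}.
$$
Equality holds if and only if $\D$ is a cluster graph.
\end{Th}

The right hand side is the bound of Caro \cite{caro} and Wei \cite{wei} for the
independence number of $\D$. It is the expected number of vertices which precede all
their neighbours in a random order, and so it is the limiting expected number of
initial letters when nothing ever cancels. For symmetric $\mu_H$, the elements $Z_n$
and $Z_n^{-1}$ have the same law. Then the theorem also bounds the number of terminal
letters, which form the \emph{roof} in \cite{vnb,hough}.

\subsection{Right-Angled Artin Groups}
Let now $\Gamma_i=\langle a_i\rangle\cong\Z$, and let $\mu_i$ be uniform on
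$\{a_i,a_i^{-1}\}$. The word length is the additive length given by $|a_i^k|_i=|k|$,
and we denote its rate of escape by $\lw$. With $t_i:=f(\xi_i)$, the generating
functions of simple random walk on $\Z$ give
\begin{equation}\label{z-case}
\xi_i=\frac{2t_i}{1+t_i^2},\qquad
\nu_i(a_i^k)=\frac{1-t_i}{1+t_i}\,t_i^{|k|},\qquad t_i=\frac1{2\delta_i+1}.
\end{equation}
The inner sum in (\ref{drift}) equals $\nu_i(e)$, and
$\eta(\xi_i)=\nu_i(e)\log(1/t_i)$. Consequently,
\begin{equation}\label{raag}
\lw=\frac1r\sum_i\frac{\delta_i}{\delta_i+1}=\frac1r\sum_i\sqrt{\frac{1-\xi_i}{1+\xi_i}},
\qquad \eta(\xi_i)=\frac{\delta_i}{\delta_i+1}\log(2\delta_i+1).
\end{equation}

\begin{Th}\label{th-raag}
The inequalities {\rm(\ref{intro})} hold. Each of the two lower bounds is an equality
if and only if $\D$ is a cluster graph. The upper and the lower bound for $\lw$ differ
by at most $\frac1r\sum_i\frac1{2(d_i+1)(d_i+2)}$.
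\end{Th}
\begin{proof}
The lower bound for $\lw$ and its equality case follow from (\ref{raag}) and Theorem
\ref{th-roof}. By (\ref{first-step}) we have $\xi_i\geq1/(d_i+1)$, which gives the upper
bound. The estimate for the difference follows from
$$
\sqrt{\frac d{d+2}}=\frac d{d+1}\sqrt{1+\frac1{d(d+2)}}
\leq\frac d{d+1}+\frac1{2(d+1)(d+2)} .
$$
For the entropy let $\Phi(x)=\frac x{x+1}\log(2x+1)$. Then $\Phi'>0$, and for $x\geq1$
$$
(x+1)^2\,\Phi''(x)=\frac{4(1+x-x^2)}{(2x+1)^2}-\frac{2\log(2x+1)}{x+1}
<\frac4{(2x+1)^2}-\frac2{x+1}<0 .
$$
By Propositions \ref{prop-entropy} and \ref{prop-major},
$rh\geq\sum_i\Phi(\delta_i)\geq\sum_i\Phi(d_i)$. Both are equalities for cluster graphs.
For any other graph the second one is strict by Lemma \ref{lem-key}.
\end{proof}

We next measure the distance from the extremal case. For $j\sim i$ let
$u_{ij}:=|N[i]\cup N[j]|$ and $m_{ji}:=|N(i)\setminus N[j]|$.

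\begin{Lemma}\label{lem-fine}
Let $j\sim i$ and $t:=\max_kt_k$. Then
$$
\varepsilon_{ji}\geq\frac{m_{ji}}{3\,u_{ij}(d_j+2)}\qquad\textrm{and}\qquad
\frac1{2u_{ij}}\leq q_{ji}\leq\frac1{2u_{ij}}+2t^2 .
$$
\end{Lemma}
\begin{proof}
By symmetry we may start at $a_j$. Call a step \emph{relevant} if its type lies in
$N[i]\cup N[j]$. The other steps belong to $L_i\cap L_j$.

Consider the following event. The first relevant step has a type
$k\in N(i)\setminus N[j]$, and the next step with type in $N[j]\cup\{k\}$ is
$a_j^{-1}$. Its probability is $m_{ji}/(2u_{ij}(d_j+2))$. On this event, the step
$a_j^{-1}$ occurs at the time $\sigma$ of (\ref{eps}). Up to then there is no step of
type $i$ and exactly one of type $k$. So the retraction onto the free group
$\langle a_i,a_k\rangle$ maps $Z_\sigma$ to $a_k^{\pm1}$, and it maps $K_i$ to
$\langle a_i\rangle$. Simple random walk on this free group reaches
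$\langle a_i\rangle$ from $a_k^{\pm1}$ with probability $1/3$. Hence $T_i=\infty$ with
conditional probability at least $2/3$, and the first inequality follows from
(\ref{eps}).

After the first relevant step $s$ the walk is at $c\,a_js$ with $c\in K_i$, and it has
not visited $K_i$ earlier. Therefore
$$
q_{ji}=\frac1{2u_{ij}}\sum_s\PP_{a_js}[T_i<\infty],
$$
where $s$ runs through the $2u_{ij}$ relevant generators and inverses. The term
$s=a_j^{-1}$ equals $1$. We bound the others with Proposition \ref{prop-killed}(ii),
using that $\pi_j$ must vanish on $K_i$.
\begin{itemize}
\item If $s=a_j$, the term is at most $t_j^2$.
\item If $s$ has type $k\sim j$, it is at most
$\PP_{a_js}[T_j<\infty]\,t_j=q_{kj}t_j\leq t_kt_j$.
\item If $s$ has type $k\in N(i)\setminus N[j]$, both $\pi_j$ and $\pi_k$ are
non-trivial and both must vanish. They never change in the same step. Applying the strong
Markov property when the first of them vanishes, we get the bound $2t_jt_k$.
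\end{itemize}
This proves the second statement.
\end{proof}

\begin{Th}\label{th-fine}
{\rm(i)} If $\D$ has maximal degree $\Delta$ and $p$ induced paths on three vertices,
then
$$
\lw\geq\frac1r\sum_{i\in\I}\frac{d_i}{d_i+1}+\frac p{3r\,\Delta(\Delta+2)^3}.
$$
{\rm(ii)} If $\D$ is $d$-regular, then, with an absolute implied constant,
$$
\lw=\frac d{d+1}+\frac1{2d^2}\Bigl(1-\frac1r\sum_{i\in\I}\sum_{j\sim i}\frac1{u_{ij}}\Bigr)
+O(d^{-3}).
$$
In particular, $\lw=\frac d{d+1}+\frac1{4d^2}+O(d^{-3})$ if $\D$ has no triangles.
\end{Th}
\begin{proof}
(i) We have $u_{ij}\leq2\Delta$ and $\sum_i\sum_{j\sim i}m_{ji}=2p$. By Lemma
\ref{lem-fine}, the sum of all $\varepsilon_{ji}$ is at least $p/(3\Delta(\Delta+2))$.
By (\ref{z-case}), (\ref{delta}) and (\ref{first-step}),
$$
\delta_i-\frac12<\frac{2\delta_i^2}{2\delta_i+1}=\delta_iy_i=\frac{1-\xi_i}{\xi_i}\leq d_i .
$$
Thus $\delta_i+1<\Delta+2$. Apply Proposition \ref{prop-major} with $\Phi(x)=x/(x+1)$.

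(ii) Proposition \ref{prop-major} gives $\delta_i\geq d$, so $t\leq1/(2d+1)$. Put
$b_i:=\sum_{j\sim i}1/(2u_{ij})$, which is at most $1/2$. By (\ref{first-step}) and
Lemma \ref{lem-fine}, $1/\xi_i=d+1-b_i+O(1/d)$. Together with $\xi_i\leq3/5$, which
follows from $t\leq1/3$, this yields
$$
\xi_i=\frac1{d+1}+\frac{b_i}{d^2}+O(d^{-3}),\qquad
\sqrt{\frac{1-\xi_i}{1+\xi_i}}=1-\xi_i+\frac{\xi_i^2}2+O(d^{-3}).
$$
Insert this in (\ref{raag}). If there are no triangles, $u_{ij}=2d$ for all edges.
\end{proof}

\section{Examples}\label{sec-ex}

We apply the bounds first to two families of right-angled Artin groups, and then to a
small Coxeter group where they can be compared with the exact value.

\subsection{Heaps over Cycles and Tori}
Let $\D$ be vertex-transitive, $d$-regular and without triangles. Then all $y_i$ are
equal, $u_{ij}=2d$ and $m_{ji}=d-1$. Lemma \ref{lem-fine}, (\ref{delta}) and
(\ref{first-step}) give
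$$
\delta_i\geq d+\frac{d-1}{6(d+2)}\qquad\textrm{and}\qquad\frac1{\xi_i}\leq d+\frac34 .
$$
For a cycle of length at least $4$ this yields
$$
0.6712<\frac{49}{73}\leq\lw\leq\sqrt{\frac7{15}}<0.6832 .
$$
So the roof density is at most $24/73<0.32877$, and the general estimate contains the
bound of Hough \cite{hough}. For the square grid on a torus of side at least $4$ we
have $d=4$ and
$$
0.8032<\frac{49}{61}\leq\lw\leq\sqrt{\frac{15}{23}}<0.8076 .
$$
In both families the commutation graphs become dense as $r$ grows, while the bounds do
not depend on $r$.

\subsection{$\Z/2*(\Z/2\times\Z/2)$}
Let $\D$ be the path $1\sim2\sim3$ and $H=\Z/2$. Then $f(z)=z$ and
$\lambda(z)=(1-z)/(1+z)$, so that $\lambda(\xi_i)=1-2/(\delta_i+1)$. Theorem
\ref{th-roof} gives $\ell>1/9$. The vector $z=(\frac34,\frac23,\frac34)$ is a fixed point
of $\Psi$, and Theorem \ref{th-comp} improves this to $\ell>17/105\approx0.162$.

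For the exact value, regard $\Gamma$ as the free product of $\Gamma_2$ and
$\Gamma_1\times\Gamma_3$. The second factor has weight $2/3$ and return function
$z/(2-z^2)$. If $w$ is its parameter, then (\ref{subsol}) for this free product reads
$$
w=\frac2{3-\xi_2},\qquad\frac1{\xi_2}=3-\frac{2w}{2-w^2}.
$$
The only solution with $0<\xi_2<1$ is $\xi_2=(7-2\sqrt7)/3$. As $N(1)$ and $N(3)$ lie in
$N[2]$, Lemma \ref{lem-key} gives $\xi_1=\xi_3=1/(2-\xi_2)$. Hence
$$
\ell=\frac{17-5\sqrt7}{18}\approx0.2095 .
$$

\section{Remarks}\label{sec-rem}

\begin{itemize}
\item[I.] Let $H$ be finite and $\mu_H$ uniform on $H^\times$. Then the Cayley graph is
the chamber graph of a right-angled building, and the block length is its graph
distance. The inner sum in (\ref{drift}) is $1-\frac{|H|}{|H|-1}(1-\nu_i(e))$, so
Theorem \ref{th-roof} gives
$$
\ell\geq1-\frac{|H|}{|H|-1}\cdot\frac1r\sum_{i\in\I}\frac1{d_i+1},
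$$
with equality exactly for cluster graphs. The case $|H|=2$ covers the right-angled
Coxeter groups.

\item[II.] Finite support of the $\mu_i$ was needed only for the entropy and for
unbounded lengths. The statements on the block length and on initial letters hold for
all irreducible $\mu_i$, without any moment condition.

\item[III.] Gou\"ezel, Math\'eus and Maucourant \cite{gmm} proved that
$h\geq2\lw\operatorname{artanh}\lw$ for simple random walk on any Cayley graph. For
regular $\D$, the entropy bound in (\ref{intro}) therefore also follows from the lower
bound for $\lw$. For irregular $\D$ it is stronger than what this argument gives, since
the function $x\mapsto2x\operatorname{artanh}x$ is strictly convex.

\item[IV.] We have determined the extremal groups, but we have no closed expression for
the $\xi_i$ on general graphs. In particular, the exact rate of escape on long cycles
is not computed here. Our results concern only the limits; they do not replace the
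deviation estimates of \cite{chawla}, which also allow more general increments.
\end{itemize}

\end{document}
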